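# A Short Proof of the Excess Risk Bounds for Distribution Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szabó, Sriperumbudur, Póczos and Gretton (2016) showed that ridge regression on empirical mean embeddings attains the one-stage minimax rate, although each input distribution is seen only through a finite bag. We give a short, self-contained proof of their finite-sample bound and of the resulting rates. The proof tests the normal equation of the estimator against its own error. One Cauchy–Schwarz inequality then controls the whole effect of the bags. The only probabilistic tool is Bernstein's inequality, which we also prove. We retain Hilbert space valued outputs and the original confidence level, obtain smaller constants, and remove the lower bound on the bag size. The same argument yields their theorem for misspecified models.

## 1 Introduction

In *distribution regression* the input is a probability measure $x$ and the output is a vector $y$. Sampling has two stages. First $l$ pairs $(x_i,y_i)$ are drawn, and then each $x_i$ is replaced by a bag of $N$ points drawn from it. Szabó et al. (2016) analysed the estimator that maps each bag to its kernel mean embedding and applies kernel ridge regression.

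**The idea in brief:** Let $S$ evaluate a function at the $l$ true embeddings, and let $\hat S$ evaluate it at the empirical ones. The original proof compares the inverses of $S^*S+\lambda$ and $\hat S^*\hat S+\lambda$. This requires a perturbation bound for the second inverse, large bags to make that bound valid, and a high-probability estimate of the norm of the one-stage estimator. We ask:

> Can the second stage be controlled by $\|\hat S-S\|$ alone, with no comparison of inverses?

It can. The operator $\hat S-S$ enters the normal equation twice, once against the residual $r$ and once against the estimator $\hat f$. The combination $\|r\|^2+\lambda\|\hat f\|^2$ is exactly what ridge regression minimizes, so it is at most the mean square of the labels.

Our **contribution** is to turn this observation into one inequality (Proposition 6) that covers both settings of Szabó et al. (2016).

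1. **Well-specified case:** we obtain their main bound and their computational-statistical trade-off (their Theorems 2 and 5).
2. **Misspecified case:** we obtain their bound, consistency and rates (their Theorems 7 and 9).

No result of that paper, and no existing risk bound for ridge regression, is used.

Sections 2 and 3 give the setting. Section 4 contains the results and the main argument. Section 5 credits earlier work and Section 6 concludes. Section 7 carries out the remaining calculations, and Section 8 comments on the assumptions.

## 2 The Distribution Regression Problem

### 2.1 Notation

- **Spaces:** An unmarked norm is the norm of the Hilbert space in question, or the operator norm. The Hilbert–Schmidt norm is $\|\cdot\|_{\rm HS}$. A power $V^l$ of a Hilbert space carries the *averaged* inner product $\frac1l\sum_i\langle v_i,v_i'\rangle$.
- **Mean embedding:** Let $k$ be a kernel on a topological space $\mathcal X$, with reproducing kernel Hilbert space (RKHS) $H$. A Borel probability measure $x$ has embedding $\mu_x=\int k(\cdot,t)\,dx(t)$. The set of all embeddings is $X\subseteq H$.
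- **Hypothesis space:** $\mathcal H$ is an RKHS of functions from $X$ to a Hilbert space $Y$. Its kernel $K$ defines operators $K_\mu:Y\to\mathcal H$ with $f(\mu)=K_\mu^*f$.

### 2.2 Distribution Regression

Let $\mathbf z=(x_i,y_i)_{i\le l}$ be i.i.d. copies of a pair $(x,y)$. Given $\mathbf z$, the points $x_{i,n}\sim x_i$ ($i\le l$, $n\le N$) are drawn independently, and $\hat x_i$ is the empirical measure of the $i$th bag. For $\lambda>0$ the estimator is

$$\hat f=\arg\min_{f\in\mathcal H}\ \frac1l\sum_{i=1}^l\|f(\mu_{\hat x_i})-y_i\|^2+\lambda\|f\|^2.\tag{1}$$

Let $\rho$ be the law of $(\mu_x,y)$. Put $f_\rho(\mu_x)=\mathbb E[y\mid\mu_x]$ and $\|f\|_\rho^2=\mathbb E\|f(\mu_x)\|^2$. The excess risk of $\hat f$ under the squared loss is

$$\mathcal E=\|\hat f-f_\rho\|_\rho^2.$$

Let $J:\mathcal H\to L^2_{\rho_X}$ be the inclusion, where $\rho_X$ is the law of $\mu_x$, and define

$$T=J^*J=\mathbb E[K_{\mu_x}K_{\mu_x}^*],\qquad \tilde T=JJ^*,\qquad g=J^*f_\rho=\mathbb E[K_{\mu_x}y].$$

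The minimizer of $\|f-f_\rho\|_\rho^2+\lambda\|f\|^2$ over $\mathcal H$ is $f^\lambda=(T+\lambda)^{-1}g$. The squared bias and the effective dimension are

$$\mathcal A(\lambda)=\|f^\lambda-f_\rho\|_\rho^2,\qquad \mathcal N(\lambda)=\operatorname{Tr}\big[(T+\lambda)^{-1}T\big].$$

## 3 Assumptions

We work under the assumptions of Szabó et al. (2016).

1. The topological space $\mathcal X$ is separable.
2. The Hilbert space $Y$ is separable.
3. The kernel $k$ is continuous, and $k(t,t)\le B_k$ for all $t$.
4. For some $L>0$, some $h\in(0,1]$ and all $\mu,\nu\in X$, we have $\|K_\mu\|_{\rm HS}^2\le B_K$ and $\|K_\mu-K_\nu\|\le L\|\mu-\nu\|^h$.
5. Almost surely, $\|y\|\le C$.

## 4 Error Bounds, Consistency & the Choice of Bag Size

Fix $\eta\in(0,1)$ and $\delta>0$, and set

$$\tau=\log\frac6\eta,\qquad \kappa=\sqrt{\frac{B_K}\lambda},\qquad \varepsilon=L\big(1+2\sqrt\delta\big)^h\Big(\frac{B_k}N\Big)^{h/2}.$$

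In the original bounds the role of $\varepsilon$ is played by

$$\varepsilon_0=L\big(1+\sqrt{\log l+\delta}\big)^h\Big(\frac{2B_k}N\Big)^{h/2},\qquad\text{and}\qquad \varepsilon\le\sqrt2\,\varepsilon_0.\tag{2}$$

### 4.1 Results for the Well-specified Case

**Theorem 1 (Finite-sample bound; well-specified case).** *Let $f_\rho\in\mathcal H$ and $\Sigma=C+\sqrt{B_K}\|f_\rho\|_{\mathcal H}$. Suppose that $\lambda\le\|T\|$ and $l\ge64\tau^2B_K\mathcal N(\lambda)/\lambda$. Then for every $N\ge1$, with probability at least $1-\eta-e^{-\delta}$,*

$$\mathcal E\le\frac{8C^2\varepsilon^2}\lambda+4\mathcal A(\lambda)+16\tau^2\Sigma^2\Big[\frac{B_K}{l^2\lambda}+\frac{\mathcal N(\lambda)}l\Big].\tag{3}$$

This contains Theorem 2 of Szabó et al. (2016). That theorem has the same confidence level and the same hypotheses, together with a lower bound on $N$. Multiplied out, its right-hand side is

$$\frac{20C^2\varepsilon_0^2}\lambda+5\mathcal A(\lambda)+160\tau^2\Sigma^2\Big[\frac{4B_K}{l^2\lambda}+\frac{\mathcal N(\lambda)}l\Big]+(\text{further nonnegative terms}).$$

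By (2), this dominates (3) term by term.

**The class $\mathcal P(b,c)$** (Caponnetto and De Vito, 2007): Fix $R,\alpha,\beta>0$, and let $b>1$ and $c\in(1,2]$. We write $\rho\in\mathcal P(b,c)$ if $f_\rho=T^{(c-1)/2}w$ for some $w\in\mathcal H$ with $\|w\|^2\le R$, and the nonzero eigenvalues of $T$ obey $\alpha\le n^bt_n\le\beta$ for all $n\ge1$. On this class (Section 7.1),

$$\mathcal A(\lambda)\le R\lambda^c,\qquad \mathcal N(\lambda)\le\frac b{b-1}\Big(\frac\beta\lambda\Big)^{1/b}.\tag{4}$$

**Theorem 2 (Trade-off; well-specified case).** *Let $\rho\in\mathcal P(b,c)$, $a>0$ and $N\ge l^{a/h}$.*

- *For $a\le\frac{b(c+1)}{bc+1}$, the choice $\lambda=l^{-\frac a{c+1}}$ gives $\mathcal E=O_p\big(l^{-\frac{ac}{c+1}}\big)$.*
- *For $a\ge\frac{b(c+1)}{bc+1}$, the choice $\lambda=l^{-\frac b{bc+1}}$ gives $\mathcal E=O_p\big(l^{-\frac{bc}{bc+1}}\big)$.*

**Remark 3.**

- *Bag size:* Theorem 5 of Szabó et al. (2016) is the case $N=l^{a/h}\log l$. The second rate is the one-stage minimax rate of Caponnetto and De Vito (2007).
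- *Dependence on $\beta$:* Inserting (4) into (3) gives their Theorem 4 with $\beta^{1/b}$ in place of $\beta$, and hence the printed statement when $\beta\ge1$. The printed constant comes from an estimate of $\mathcal N(\lambda)$ that can fail for small $\beta$ (Sutherland, 2017). The rates are unaffected.

### 4.2 Results for the Misspecified Case

We now drop the requirement $f_\rho\in\mathcal H$.

**Theorem 4 (Finite-sample bound; misspecified case).** *Let $d$ be either of the following:*

1. *$d=\|f_\rho-q\|_\rho+\sqrt\lambda\,\|q\|$, for any $q\in\mathcal H$;*
2. *$d=\lambda^{\min(1,s)}\|\tilde T\|^{\max(0,s-1)}\|w\|_\rho$, if $f_\rho=\tilde T^sw$ with $s>0$ and $w\in L^2_{\rho_X}$.*

*If $l\ge(12\tau B_K/\lambda)^2$, then for every $N\ge1$, with probability at least $1-\eta-e^{-\delta}$,*

$$\sqrt{\mathcal E}\le\frac{4C\varepsilon}{3\sqrt\lambda}+2\tau\kappa\Big(\frac1{\sqrt l}+\frac1l\Big)\Big(C+\kappa\sqrt{\|f_\rho\|_\rho\,d}\Big)+d.\tag{5}$$

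The two bounds in Theorem 7 of Szabó et al. (2016), where $\sigma=B_K$, arise by enlarging the terms of (5). The first term becomes $2C\varepsilon_0(1+2\kappa)/\sqrt\lambda$, the fraction $1/l$ becomes $2/l$, and $d$ becomes their $D_a$ or $D_b$. In case 2, $\|f_\rho\|_\rho$ also becomes $\max(1,\|\tilde T\|^s)\|w\|_\rho$.

**Theorem 5 (Consistency and trade-off; misspecified case).**

- *If $\lambda\to0$, $l\lambda^2\to\infty$ and $N^h\lambda\to\infty$, then $\mathcal E\to\inf_{q\in\mathcal H}\|f_\rho-q\|_\rho^2$ in probability.*
- *Let $f_\rho\in\operatorname{Im}(\tilde T^s)$ with $s\in(0,1]$, let $a>0$ and $N\ge l^{2a/h}$, and put $\gamma=\min\big(\frac a{s+1},\frac1{s+2}\big)$. Then $\lambda=l^{-\gamma}$ gives $\mathcal E=O_p(l^{-2s\gamma})$.*

### 4.3 One Bound for Both Cases

All four theorems follow from the next inequality by the substitutions in Section 7.

**Proposition 6.** *Let $\omega=\frac32\tau\big(\sqrt{\mathcal N(\lambda)/l}+\kappa/l\big)$, and suppose that $\kappa\omega\le\frac14$. With probability at least $1-\eta-e^{-\delta}$,*

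$$\sqrt{\mathcal E}\le\sqrt{\mathcal A(\lambda)}+\frac43\,G,\qquad\text{where}\quad G=\omega\big(C+\sqrt{B_K}\|f^\lambda\|\big)+\frac{C\varepsilon}{\sqrt\lambda}.$$

We use the classical Bernstein inequality in the following form, proved in Section 7.3.

**Lemma 7.** *Let $\xi_1,\dots,\xi_n$ be independent random elements of a separable Hilbert space, with $\|\xi_j\|\le M$ and $\sum_j\mathbb E\|\xi_j\|^2\le v$. For $t>0$, with probability at least $1-e^{-t}$,*

$$\Big\|\sum_j(\xi_j-\mathbb E\xi_j)\Big\|\le\big(1+\sqrt{2t}\big)\sqrt v+\frac{Mt}3.$$

**Proof of Proposition 6.** Define $S,\hat S:\mathcal H\to Y^l$ by $Sf=(f(\mu_{x_i}))_i$ and $\hat Sf=(f(\mu_{\hat x_i}))_i$. Put

$$\mathbf y=(y_i)_i,\qquad D=\hat S-S,\qquad \Delta=S^*S-T,\qquad W=(T+\lambda)^{-1/2}.$$

Steps 1–3 derive the bound deterministically from the three inequalities

$$\|W(S^*\mathbf y-g)\|\le C\omega,\qquad \|W\Delta\|\le\sqrt{B_K}\,\omega,\qquad \|D\|\le\varepsilon.\tag{6}$$

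Steps 4 and 5 show that these fail with probability at most $\eta/2$, $\eta/2$ and $e^{-\delta}$, respectively.

**1. The normal equation.** Let $r=\mathbf y-\hat S\hat f$. At $\hat f$ the objective (1) has zero gradient, and its value is at most the value at $0$. Thus

$$\lambda\hat f=\hat S^*r,\qquad \|r\|^2+\lambda\|\hat f\|^2\le C^2.\tag{7}$$

From $S\hat f=\mathbf y-r-D\hat f$ and $\lambda\hat f=S^*r+D^*r$ we get

$$(S^*S+\lambda)\hat f=S^*\mathbf y+D^*r-S^*D\hat f.$$

Subtract $(S^*S+\lambda)f^\lambda=g+\Delta f^\lambda$, and take the inner product with $u=\hat f-f^\lambda$. Writing $m=(\|Su\|^2+\lambda\|u\|^2)^{1/2}$, we obtain

$$m^2=\underbrace{\langle S^*\mathbf y-g-\Delta f^\lambda,\,u\rangle}_{\text{first stage}}+\underbrace{\langle r,Du\rangle-\langle D\hat f,Su\rangle}_{\text{second stage}}.\tag{8}$$

**2. Bound on the second-stage term.** By (6), Cauchy–Schwarz in $\mathbb R^2$ and (7), this term is at most

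$$\frac\varepsilon{\sqrt\lambda}\Big(\|r\|\cdot\sqrt\lambda\|u\|+\sqrt\lambda\|\hat f\|\cdot\|Su\|\Big)\le\frac{C\varepsilon}{\sqrt\lambda}\,m.$$

**3. Bound on the first-stage term.** Let $p=\|W^{-1}u\|=(\|u\|_\rho^2+\lambda\|u\|^2)^{1/2}$. By (6), the first-stage term is at most $\omega(C+\sqrt{B_K}\|f^\lambda\|)\,p$. Also,

$$p^2-m^2=-\langle W\Delta u,W^{-1}u\rangle\le\sqrt{B_K}\,\omega\|u\|\,p\le\kappa\omega p^2\le\tfrac14p^2,$$

so $p\le\sqrt{4/3}\,m$. Now (8) gives $m^2\le\sqrt{4/3}\,Gm$, and therefore $\|u\|_\rho\le p\le\frac43G$. The claimed bound follows from $\sqrt{\mathcal E}\le\sqrt{\mathcal A(\lambda)}+\|u\|_\rho$.

**4. Sampling the distributions.** With $K_i=K_{\mu_{x_i}}$, we have $S^*\mathbf y=\frac1l\sum_iK_iy_i$ and $S^*S=\frac1l\sum_iK_iK_i^*$. Their means are $g$ and $T$. Moreover,

$$\|WK_i\|_{\rm HS}\le\kappa,\qquad \mathbb E\|WK_i\|_{\rm HS}^2=\operatorname{Tr}(WTW)=\mathcal N(\lambda).$$

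So Lemma 7 applies with $M=\kappa/l$ and $v=\mathcal N(\lambda)/l$, both to the vectors $WK_iy_i/(Cl)$ and to the Hilbert–Schmidt operators $WK_iK_i^*/(\sqrt{B_K}\,l)$. Take $t=\log(2/\eta)\le\tau-1$. Then $1+\sqrt{2t}\le\frac32+t\le\frac32\tau$, and the bound in the lemma is at most $\omega$. This gives the first two inequalities in (6).

**5. Sampling the bags.** Condition on $\mathbf z$, and let $F$ be the norm of $(\mu_{\hat x_i}-\mu_{x_i})_i$ in $H^l$. This vector is the centred sum of $lN$ independent vectors $\xi_{i,n}$, where $\xi_{i,n}$ has $k(\cdot,x_{i,n})/N$ in coordinate $i$ and zeros elsewhere. Since $\|\xi_{i,n}\|^2\le B_k/(lN^2)$, Lemma 7 applies with $M=\sqrt{B_k}/N$ and $v=B_k/N$. For $\delta\le N$ it gives, as $\sqrt2+\frac13<2$,

$$F\le\big(1+2\sqrt\delta\big)\sqrt{B_k/N}$$

with probability at least $1-e^{-\delta}$. For $\delta>N$ this bound always holds, because $F\le2\sqrt{B_k}$. Assumption 4 and Jensen's inequality now yield

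$$\|D\|^2\le\frac1l\sum_i\|K_{\mu_{\hat x_i}}-K_{\mu_{x_i}}\|^2\le L^2F^{2h}\le\varepsilon^2.\qquad\blacksquare$$

**Remark 8.** Steps 1–3 hold for any $\omega$ and $\varepsilon$ satisfying (6) and $\kappa\omega\le\frac14$. Chebyshev's inequality already gives (6) with probability at least $1-\eta$ for $\omega=\sqrt{3\mathcal N(\lambda)/(\eta l)}$ and $\varepsilon=L(3B_k/(\eta N))^{h/2}$. This suffices for Theorems 2 and 5. Lemma 7 is needed only for the logarithmic dependence on the confidence level.

## 5 Related Work

**Proofs by comparison of inverses:** Szabó et al. (2016) split the well-specified risk into five terms. Three are bounded by results of Caponnetto and De Vito (2007). The other two need a perturbed-inverse bound from Szabó et al. (2015) and a separate estimate of the norm of the one-stage estimator. The misspecified case has a further proof of its own.

Fang, Guo and Zhou (2020) gave the closest alternative analysis, and they already removed the logarithm from the bag size. Their proof uses a second-order decomposition of inverse operators, and their bounds are in expectation and for real outputs. Meunier et al. (2022) carry that method over to other embeddings. In our proof, Steps 1 and 2 replace all comparisons of inverses, and the one-stage estimator never appears.

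**Other treatments of the second stage:** Bachoc et al. (2023) had the idea of using convexity of the ridge objective in place of the formula for its minimizer. They combine it with coupling arguments and a near-unbiasedness condition. For Gaussian $K$ and real outputs they reach the minimax rate with smaller bags than ours; we make no claim that our bag sizes are necessary. Bing et al. (2025) study ridge regression with predicted inputs through local Rademacher complexities. Wang et al. (2026) give a perturbation bound for linear $K$. It takes a one-stage bound as a hypothesis and has a second-stage term of order $\log l/(N\lambda^4)$, where (3) has $1/(N\lambda)$.

**Perturbed least squares:** The splitting of an operator perturbation into a residual term and a solution term, as in (8), is classical (Wedin, 1973). Variational estimates for regularization with an inexact operator are also well established; see Hohage and Werner (2022). What we add is the observation that, paired with (7), this splitting gives the full two-stage theorem.

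**One-stage ridge regression:** Steps 3 and 4 use standard ideas. The comparison with $f^\lambda$ and the weighting by $W$ come from Smale and Zhou (2007) and Caponnetto and De Vito (2007). Deviations like the first two in (6) are used by Lin et al. (2017). Mourtada and Rosasco (2022) give an elementary one-stage analysis in expectation, but its bias bound does not capture $c>1$. Lemma 7 and its martingale proof go back to Yurinskii (1976) and Pinelis and Sakhanenko (1986).

## 6 Conclusion

Observing distributions through finite bags adds $\frac43C\varepsilon/\sqrt\lambda$ to the bound on the root excess risk of ridge regression. This holds for every bag size, whether or not the model is well specified. The two-stage guarantees of Szabó et al. (2016) thus follow from the normal equation and Bernstein's inequality.

## 7 Proofs

For a bounded positive operator $U$ and $s>0$, the spectral theorem gives

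$$\|\lambda(U+\lambda)^{-1}U^s\|\le\lambda^{\min(1,s)}\|U\|^{\max(0,s-1)}.\tag{9}$$

Here one uses $\lambda^{1-s}t^s\le t+\lambda$ for $s\le1$, and $t\le t+\lambda$ for $s>1$.

### 7.1 Proofs for the Well-specified Case

**Proof of Theorem 1.** Since $\lambda\le\|T\|$, the top eigenvalue alone gives $\mathcal N(\lambda)\ge\frac12$. Hence $l\ge64\tau^2\kappa^2\mathcal N(\lambda)$ implies $\kappa\omega\le\frac32(\frac18+\frac1{32})<\frac14$. Also $f^\lambda=(T+\lambda)^{-1}Tf_\rho$, so $\|f^\lambda\|\le\|f_\rho\|_{\mathcal H}$. Proposition 6 gives

$$\sqrt{\mathcal E}\le\frac{4C\varepsilon}{3\sqrt\lambda}+\sqrt{\mathcal A(\lambda)}+2\tau\Sigma\,\frac\kappa l+2\tau\Sigma\sqrt{\frac{\mathcal N(\lambda)}l}.$$

The square of a sum of four terms is at most four times the sum of their squares. This proves (3). $\blacksquare$

**Proof of (4) and Theorem 2.** By (9), $\mathcal A(\lambda)=\|\lambda(T+\lambda)^{-1}T^{c/2}w\|^2\le R\lambda^c$. Also,

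$$\mathcal N(\lambda)=\sum_n\frac{t_n}{t_n+\lambda}\le\int_0^\infty\min\Big(1,\frac\beta{\lambda t^b}\Big)dt=\frac b{b-1}\Big(\frac\beta\lambda\Big)^{1/b}.$$

Both cases of the theorem take $\lambda=l^{-\gamma}$ with $\gamma=\min\big(\frac a{c+1},\frac b{bc+1}\big)$. Since $c>1$, we have $\gamma(1+1/b)<1$. So for fixed $\eta$ and $\delta$, Theorem 1 applies to all large $l$, and

$$\mathcal E=O_p\Big(\frac1{l^a\lambda}+\lambda^c+\frac1{l^2\lambda}+\frac1{l\lambda^{1/b}}\Big).$$

The first and last terms are at most $\lambda^c$ by the definition of $\gamma$. The third is at most the last, since $l^{-1}\le\lambda\le1$. Hence $\mathcal E=O_p(l^{-\gamma c})$. $\blacksquare$

### 7.2 Proofs for the Misspecified Case

**Proof of Theorem 4.** Since $\mathcal N(\lambda)\le\operatorname{Tr}(T)/\lambda\le\kappa^2$, we have $\omega\le\frac32\tau\kappa(l^{-1/2}+l^{-1})$. Thus $\kappa\omega\le3\tau\kappa^2/\sqrt l\le\frac14$.

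Let $e=f_\rho-Jf^\lambda$, so that $\|e\|_\rho^2=\mathcal A(\lambda)$ and $\lambda f^\lambda=J^*e$. We claim that $\|e\|_\rho\le d$. In case 1, the minimizing property of $f^\lambda$ gives $\|e\|_\rho^2\le\|f_\rho-q\|_\rho^2+\lambda\|q\|^2\le d^2$. In case 2, applying $J$ to $\lambda f^\lambda=J^*e$ gives $e=\lambda(\tilde T+\lambda)^{-1}f_\rho$, and the claim follows from (9). In both cases,

$$\lambda\|f^\lambda\|^2=\langle e,f_\rho-e\rangle_\rho\le\|f_\rho\|_\rho\,d.$$

Substituting these bounds into Proposition 6 gives (5). $\blacksquare$

**Proof of Theorem 5.** In the first regime, the right-hand side of (5) tends to $\|f_\rho-q\|_\rho$ for every fixed $q$, $\eta$ and $\delta$. The matching lower bound holds because $\hat f\in\mathcal H$.

In the second regime $\gamma<\frac12$, so Theorem 4 applies to all large $l$ with $d=O(\lambda^s)$. It gives

$$\sqrt{\mathcal E}=O_p\big(l^{-a}\lambda^{-1/2}+l^{-1/2}\lambda^{s/2-1}+\lambda^s\big).$$

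Each term is at most $\lambda^s$, because $\gamma(s+\frac12)\le a$ and $\gamma(s+2)\le1$. $\blacksquare$

### 7.3 Proof of Bernstein's Inequality (Lemma 7)

We may assume $v>0$. Let $Z=\sum_j(\xi_j-\mathbb E\xi_j)$. By independence, $(\mathbb E\|Z\|)^2\le\mathbb E\|Z\|^2\le v$.

Write $\mathbb E_j$ for expectation given $\xi_1,\dots,\xi_j$, and put $\phi_j=\mathbb E_j(\|Z\|-\|Z-\xi_j\|)$. Then $|\phi_j|\le\|\xi_j\|$. Since $Z-\xi_j$ does not involve $\xi_j$,

$$\mathbb E_j\|Z\|-\mathbb E_{j-1}\|Z\|=\phi_j-\mathbb E_{j-1}\phi_j.$$

Let $\theta>0$ satisfy $\theta M<3$. Using $\log z\le z-1$ and $i!\ge2\cdot3^{i-2}$, we get

$$\log\mathbb E_{j-1}e^{\theta(\phi_j-\mathbb E_{j-1}\phi_j)}\le\mathbb E_{j-1}\sum_{i\ge2}\frac{(\theta\phi_j)^i}{i!}\le\frac{\theta^2\,\mathbb E\|\xi_j\|^2}{2(1-\theta M/3)}.$$

Iterate over $j$ and apply Markov's inequality. With probability at least $1-e^{-t}$,

$$\|Z\|-\mathbb E\|Z\|\le\frac{\theta v}{2(1-\theta M/3)}+\frac t\theta.$$

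For $1/\theta=M/3+\sqrt{v/(2t)}$, the right-hand side equals $\sqrt{2vt}+Mt/3$. $\blacksquare$

## 8 Discussion of the Assumptions

- **Separability and measurability:** The space $H$ is separable because $\mathcal X$ is separable and $k$ is continuous. The space $\mathcal H$ is the closed span of the vectors $K_\mu y'$, with $\mu$ and $y'$ in countable dense subsets of $X$ and $Y$. So $\mathcal H$ and its space of Hilbert–Schmidt operators are separable too, and measurability can be checked on inner products. Each map $x\mapsto\langle\varphi,\mu_x\rangle=\int\varphi\,dx$ with $\varphi\in H$ is continuous in the weak topology, and $\mu\mapsto K_\mu$ is continuous. Hence the random elements above are measurable when distributions carry the Borel $\sigma$-algebra of the weak topology.
- **Independence between bags:** This is used only in Step 5, and only to save a logarithm. Without it, apply Step 5 to each bag separately with $\delta+\log l$ in place of $\delta$, and take a union bound. The resulting $\varepsilon$ still satisfies (2), so the original bounds and rates still follow.
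- **Set kernels:** For $Y=\mathbb R$ and $K(\mu,\nu)=\langle\mu,\nu\rangle$, Assumption 4 holds with $L=h=1$ and $B_K=B_k$. The results therefore include the consistency of regression with the set kernel.
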